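\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\po}{\mathfrak{PO}}

\title[Hamiltonian isotopies of torus fibers]
{Hamiltonian isotopies of torus fibers of integrable systems on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nohara and Ueda attached an integrable system on $\Gr(2,n)$ to each
triangulation of an $n$-gon. They related the moment polytopes and the
potential functions of two triangulations by a piecewise-linear map and its
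geometric lift. We show that, off finitely many hyperplanes, this map is
induced by Hamiltonian isotopies of the fibers themselves. We then classify
the torus fibers of all these systems up to Hamiltonian isotopy, outside an
explicit subset of codimension one. The same classification holds for the
Gelfand-Cetlin system on every Grassmannian of complex dimension at least
four. Examples show that the classifying invariants are not complete on the
excluded set.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Let $n\ge4$, and scale the Kostant-Kirillov form on $\Gr(2,n)$ so that a line
has area one. A point of $\Gr(2,n)$ determines a closed $n$-gon of perimeter
one in $\bR^3$, up to rotation \cite{HK}. Given a triangulation $\Gamma$ of a
convex reference $n$-gon, write $u(a)$ for the length of a side or diagonal
$a$ of $\Gamma$ in this spatial polygon. Nohara and Ueda \cite{NU14} proved
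that these lengths form a completely integrable system
\[
 \Psi_\Gamma:\Gr(2,n)\longrightarrow\Delta_\Gamma\subset\bR^N,
 \qquad N=2n-4,
\]
which admits a toric degeneration. The polytope $\Delta_\Gamma$ is cut out by
the triangle inequalities, and the action variables give it an integral affine
structure. They also computed the potential function $\po_\Gamma$ of the
Lagrangian torus $L_\Gamma(u)=\Psi_\Gamma^{-1}(u)$ for
$u\in\Int\Delta_\Gamma$.

Suppose that $\Gamma'$ is obtained from $\Gamma$ by a Whitehead move, which
replaces the diagonal $d=a_1+a_2$ of a quadrilateral with sides
$a_1,\dots,a_4$ by $d'=a_2+a_3$. Put $u_i=u(a_i)$, and let $T$ be the map
which keeps the common lengths and sets
\begin{equation}\label{eq:T}
 u(d')=u(d)-\min(u_1+u_2,u_3+u_4)+\min(u_1+u_4,u_2+u_3).
\end{equation}
By \cite[Theorems 1.4 and 1.7]{NU14}, $T$ maps $\Delta_\Gamma$ onto
$\Delta_{\Gamma'}$, and its geometric lift transforms $\po_\Gamma$ into
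$\po_{\Gamma'}$. Our first result strengthens this comparison of polytopes and
potentials to an equivalence of the tori, at every point where $T$ is locally
linear.

\begin{thm}\label{th:flip}
If $u\in\Int\Delta_\Gamma$ satisfies $u_1+u_2\ne u_3+u_4$ and
$u_1+u_4\ne u_2+u_3$, then $L_\Gamma(u)$ is Hamiltonian isotopic to
$L_{\Gamma'}(T(u))$.
\end{thm}

For two arbitrary triangulations we again write $T$ for a composition of maps
\eqref{eq:T}. It is thus realized by Hamiltonian isotopies off finitely many
hyperplanes.

Our main result determines all such isotopies. Let $o\in\Delta_\Gamma$ be the
point where every length is $1/n$. Any other interior point is written
uniquely as
\[
 u=(1-t)\,o+t\,\bar u,\qquad 0<t<1,\quad \bar u\in\partial\Delta_\Gamma .
\]
We call $u$ \emph{admissible} if $\bar u$ lies on only one facet and is not a
rational point of denominator less than $nN$. In this case $H(u)$ denotes the
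affine hyperplane spanned by that facet. The inadmissible points form the cone
from $o$ over the faces of codimension two, together with finitely many
segments.

\begin{thm}\label{th:main}
Let $\Gamma$ and $\Gamma'$ be any triangulations, and let
$u\in\Delta_\Gamma$ and $u'\in\Delta_{\Gamma'}$ be admissible. The following
are equivalent:
\begin{enumerate}
\item $L_\Gamma(u)$ and $L_{\Gamma'}(u')$ are Hamiltonian isotopic.
\item A symplectomorphism of $\Gr(2,n)$ maps $L_\Gamma(u)$ to
      $L_{\Gamma'}(u')$.
\item $t=t'$, and an integral affine isomorphism $H(u)\to H(u')$ maps
      $\bar u$ to $\bar u'$.
\end{enumerate}
\end{thm}

Let $G(u)\subset\bR$ be the group generated by $1$ and the action coordinates
of $\bar u$.

\begin{cor}\label{cr:main}
Let $u\in\Delta_\Gamma$ be admissible.
\begin{enumerate}
\item If $\rank G(u)\ne N-1$, then condition {\rm(3)} above is equivalent to
      $t=t'$ and $G(u)=G(u')$.
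\item If $\bar u$ is not rational, then the points $u'\in\Delta_{\Gamma'}$
      with $L_{\Gamma'}(u')$ Hamiltonian isotopic to $L_\Gamma(u)$ are dense
      in the hypersurface $\{t'=t\}$.
\item If $T(u)$ is admissible, then $L_{\Gamma'}(T(u))$ is Hamiltonian
      isotopic to $L_\Gamma(u)$, even when $T$ is not linear near $u$.
\end{enumerate}
\end{cor}

For the caterpillar triangulation, $\Psi_\Gamma$ is the Gelfand-Cetlin system
\cite{GS}, and here we can treat planes of any dimension. We define
admissibility in the same way, with $o$ the point over which the fiber is
monotone.

\begin{thm}\label{th:GC}
Suppose that $N=k(n-k)\ge4$. The equivalence in Theorem $\ref{th:main}$ holds
for any two admissible fibers of the Gelfand-Cetlin system on $\Gr(k,n)$.
\end{thm}

One might hope that Theorem \ref{th:flip} holds at every point, or that
integral affine data classify all torus fibers. Both statements are false.

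\begin{thm}\label{th:sharp}
\begin{enumerate}
\item The tori $L_\Gamma(o)$ and $L_{\Gamma'}(o)$ are Hamiltonian isotopic if
and only if the dual trees of $\Gamma$ and $\Gamma'$ are isomorphic.
\item For $n\ge5$ and any $\Gamma$, there are $u,u'\in\Int\Delta_\Gamma$ with
the following properties. The points $\bar u$ and $\bar u'$ lie on the same
facets. An integral affine automorphism of $\bR^N$ fixes $o$, preserves the
hyperplane of each of these facets, and maps $u$ to $u'$. But $L_\Gamma(u)$
and $L_\Gamma(u')$ have different displacement energies.
\end{enumerate}
\end{thm}

We do not obtain a classification of the inadmissible fibers. In particular,
we do not know whether the condition on the denominator is necessary.

The potential functions of \cite{NU14} have since been related by
wall-crossing \cite{NU20} and carried over to polygon spaces \cite{KLZ,Kim}.
Monotone tori arising from other toric degenerations are distinguished in
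\cite{Cas,CKKP}. The model for Theorem \ref{th:main} is Chekanov's
classification of product tori in $\bC^N$ \cite{Ch96}, refined by Chekanov and
Schlenk \cite{CS}. Our invariants are his, and Theorem \ref{th:sharp}(1) is a
direct application of his method. Among closed manifolds, toric fibers are
classified in $\bC\bP^2$ by Shelukhin, Tonkonog and Vianna \cite{STV}, and in
the monotone $S^2\times S^2$ by Brendel \cite{Br}.

Our isotopies within one system come from the symmetric probes of Abreu,
Borman and McDuff \cite{ABM}. Brendel \cite{Br} showed that these yield
Hamiltonian isotopies, and conjectured that they account for all equivalences
of toric fibers. The case $k=1$ of our proof confirms this for admissible
fibers of $\bC\bP^N$, $N\ge4$. The main new step is to show that there are
enough probes, although the polytope is bounded and only finitely many
directions can be used near $o$.

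The paper is organized as follows. Section \ref{sc:polytope} isolates the
properties of the moment polytopes that we need. Theorem \ref{th:flip} is
proved in Section \ref{sc:flip}. We construct the invariants in Section
\ref{sc:energy} and the isotopies in Section \ref{sc:probe}. Theorems
\ref{th:main} and \ref{th:GC} and Corollary \ref{cr:main} are deduced in
Section \ref{sc:class}, and Theorem \ref{th:sharp} is proved in Section
\ref{sc:potential}.

\section{Moment polytopes}\label{sc:polytope}

Let $X=\Gr(k,n)$ have complex dimension $N\ge4$, with lines of area one. We
use homogeneous coordinates on the base of an integrable system
$\Psi:X\to\Delta$. Thus $M$ is a lattice of rank $N+1$, $h\in M^*$ is
primitive, $M_0=M\cap\ker h$, and
\[
 \Delta=\{x\in C\mid h(x)=1\},\qquad
 C=\{x\in M_\bR\mid x_c\ge0\text{ for all }c\in\mathcal C\}.
\]
Here $\mathcal C\subset M^*$ has one element for each facet, and $x_c$ stands
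for $c(x)$. We call the elements of $\mathcal C$ facets as well. Consider the
following conditions.
\begin{itemize}
\item[(P1)] Every vertex $\gamma$ of $\Delta$ lies in $M$, and
  $\gamma_c\in\{0,1\}$ for all $c$.
\item[(P2)] There is $\rho\in M$ with $h(\rho)=n$ and $\rho_c=1$ for all $c$.
\item[(P3)] There are two vertices $\gamma_\pm$ and two facets $c_\pm$ such
  that $c_\pm$ is the only facet not vanishing on $\gamma_\pm$, and
  $\gamma_\pm$ is the only vertex on which $c_\pm$ does not vanish. The other
  vertices and facets are called \emph{inner}.
\item[(P4)] For every non-empty set $S$ of inner facets, there are inner
  vertices $\gamma,\gamma'$ such that exactly one $c\in S$ satisfies
  $\gamma'_c=1$ and $\gamma_c=0$.
\item[(P5)] Over the complement of the faces of codimension two, $\Psi$ is a
  smooth proper moment map with connected fibers, for an effective action of
  the torus with weight lattice $M_0$.
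\end{itemize}
We put $o=\rho/n$ and $L(u)=\Psi^{-1}(u)$.

\begin{prop}\label{pr:tree}
The system $\Psi_\Gamma$ satisfies {\rm(P1)--(P5)}.
\end{prop}

\begin{proof}
The lattice $M$ consists of the assignments $u(a)\in\frac12\bZ$ whose sum over
each triangle is an integer, and $h$ is the perimeter. This is the lattice of
the action variables in \cite[Section 4]{NU14}. The facets correspond to the
corners of the triangles. In a triangle with sides $a,a',a''$, the corner
between $a$ and $a'$ gives $u(a)+u(a')-u(a'')$.

A path between two leaves of the dual tree defines an element of $M$, with
length $\frac12$ on each edge that it crosses. It has value $1$ on the corners
that it cuts off and $0$ on the others. If $0\ne x\in C$, then a corner which
is positive on $x$ extends to a path with only positive corners, since the two
corners adjacent to an edge in either triangle add up to twice its length.
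Subtracting multiples of such paths shows that the paths are the vertices of
$\Delta_\Gamma$. This gives (P1). For (P2), let every length be $1$.

Call a triangle an \emph{ear} if it contains two sides of the polygon. Choose
two ears. Let $c_\pm$ be their corners between these two sides, and let
$\gamma_\pm$ be the paths joining these sides. This gives (P3).

For (P4), suppose first that $S$ contains a corner $c$ of an ear, between a
side $e$ and the diagonal. Let $e'$ be the other side in this ear and $e''$ a
third side of the polygon. Take $\gamma'$ joining $e$ to $e''$, and $\gamma$
joining $e'$ to $e''$. If $S$ contains no such corner, take an oriented path
$\gamma'$ meeting $S$, and let $c$ be its last corner in $S$. Let $\gamma$
follow $\gamma'$ into the triangle of $c$ and leave it through the third side.
That triangle is not a chosen ear, so $\gamma$ is inner. In both cases $c$ is
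the only corner in $S$ which lies on $\gamma'$ and not on $\gamma$.

If at most one corner vanishes, then all lengths are positive, and hence
smooth functions on $X$. So (P5) follows from \cite[Section 4]{NU14}.
\end{proof}

\begin{prop}\label{pr:GC}
The Gelfand-Cetlin system on $\Gr(k,n)$ satisfies {\rm(P1)--(P5)}.
\end{prop}

\begin{proof}
Order the boxes $(i,j)$ of a $k\times(n-k)$ rectangle by the product order,
and adjoin a least element $\hat0$ and a greatest element $\hat1$. The
Gelfand-Cetlin polytope consists of the order-preserving functions with value
$0$ at $\hat0$ and $1$ at $\hat1$ \cite{GS,NNU}. Thus $M$ consists of the
integer functions vanishing at $\hat0$, the function $h$ is the value at
$\hat1$, and the facets are the increments along covering relations. The
vertices are the indicator functions of upper sets, $\rho$ is the rank
function, and $c_\pm$ are the relations involving $\hat0$ and $\hat1$. This
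gives (P1)--(P3).

A vertex is described by the lattice path which separates its upper set from
the complement. The inner facets are the unit segments interior to the
rectangle, and a vertex has value $1$ on those which lie on its path. If $k=1$
or $k=n-1$, then (P4) is clear, so we exclude these cases.

Suppose that $S$ contains a side $c$ of the least or the greatest box. By
symmetry, let $c$ be the relation $(1,1)<(1,2)$. Take $\gamma'$ with lower set
$\{(i,1)\}_i$, and add the box $(1,2)$ to obtain $\gamma$. If $S$ contains no
such side, take an oriented path $\gamma'$ meeting $S$, and let $c$ be its
last segment in $S$. Let $\gamma$ follow $\gamma'$ up to the initial point of
$c$ and then take the other step. Since $c$ is not a side of the least or the
greatest box, $\gamma$ can be continued so as to contain an interior segment.
This proves (P4).

If two non-constant eigenvalues of one principal submatrix coincide, then at
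least two facets vanish. So these eigenvalues are smooth over the complement
of the faces of codimension two. They generate an effective torus action
\cite{GS} and the fibers are connected \cite{CKO}, which gives (P5).
\end{proof}

From now on we assume (P1)--(P5). Let $E=M\cap\ker c_+\cap\ker c_-$ and
$E_0=E\cap M_0$. Then $M=E\oplus\bZ\gamma_+\oplus\bZ\gamma_-$. The cone
$C_E=C\cap E_\bR$ has dimension $N-1$. It is generated by the inner vertices,
and its facets are the inner facets.

\begin{lem}\label{lm:lattice}
\begin{enumerate}
\item A lattice point in a face of $C$ is a sum of vertices of that face.
\item There are an inner vertex $\gamma^0$ and inner facets
$c_1,\dots,c_{N-2}$ vanishing on it, such that $h,c_1,\dots,c_{N-2}$ is a
basis of $E^*$.
\item The inner facets generate $E^*$, and the facets generate $M^*$.
\end{enumerate}
\end{lem}

\begin{proof}
If $z\ne0$ is a lattice point of $C$ and $\gamma$ is a vertex of the smallest
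face containing $z$, then $z-\gamma\in C$ by (P1). This gives (1) by induction
on $h(z)$.

Take a complete flag $F_0\subset\dots\subset F_{N-2}=C_E$ of faces, starting
with the ray through a vertex $\gamma^0$. Choose a facet $c_i$ vanishing on
$F_{i-1}$ and a vertex $\gamma^i\in F_i$ with $c_i(\gamma^i)=1$. The values of
$h,c_1,\dots,c_{N-2}$ on $\gamma^0,\dots,\gamma^{N-2}$ form a unitriangular
matrix, which gives (2). Some inner facet has value $1$ on $\gamma^0$. Its
coefficient of $h$ in this basis is $1$, and (3) follows.
\end{proof}

For $u\in\Int\Delta$ there is an exact sequence
\[
 0\to H_2(X)\to H_2(X,L(u))\to H_1(L(u))\to0 .
\]
As $u$ varies, the area of a class $\beta$ is an affine function of $u$ with
linear part $\partial\beta$. A line has area $h$. By (P5), each facet $c$
gives a disk of area $u_c$ and Maslov index two. Hence Lemma
\ref{lm:lattice}(3) gives an identification
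\begin{equation}\label{eq:H2}
 H_2(X,L(u))=M^*,
\end{equation}
under which $\beta$ has area $\beta(u)$ and Maslov index $2\beta(\rho)$.

\section{Whitehead moves}\label{sc:flip}

The argument of this section uses the reduction to a space of quadrilaterals,
which also underlies \cite{NU20}.

\begin{proof}[Proof of Theorem $\ref{th:flip}$]
Let $Z\subset\Gr(2,n)$ be the set where all edges common to $\Gamma$ and
$\Gamma'$ have the lengths prescribed by $u$. Let $\mathcal M$ be the space of
quadrilaterals in $\bR^3$ with side lengths $u_1,\dots,u_4$, and let
$q:Z\to\mathcal M$ send a polygon to $(a_1,\dots,a_4)$. The two tori are the
inverse images under $q$ of level sets of
\[
 \varphi=|a_1+a_2|\quad\text{and}\quad\varphi'=|a_2+a_3|.
\]

The singular points of $\mathcal M$ are the collinear quadrilaterals. Since
$u$ is an interior point, no $u_i$ is the sum of the other three. So by our
hypothesis there is at most one singular point, which occurs when
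$u_1+u_3=u_2+u_4$. Both $\varphi$ and $\varphi'$ attain their minima at this
point. The smooth locus $\mathcal M^\circ$ is a sphere or a once-punctured
sphere.

The hypothesis also implies that $\varphi$ and $\varphi'$ do not vanish. They
are therefore moment maps for the bending circle actions on $\mathcal M^\circ$
\cite{KM}. Consequently $\{\varphi\ge u(d)\}$ and $\{\varphi'\ge u(d')\}$ are
smoothly embedded closed disks in $\mathcal M^\circ$, of areas
\[
 \min(u_1+u_2,u_3+u_4)-u(d)\quad\text{and}\quad
 \min(u_1+u_4,u_2+u_3)-u(d').
\]
These areas are equal by \eqref{eq:T}. Hence a compactly supported
time-dependent Hamiltonian on $\mathcal M^\circ$ moves one disk onto the
other.

Extend this Hamiltonian to a smooth rotation-invariant function of
$(a_1,\dots,a_4)\in(\bR^3)^4$, and regard it as a function on
$\Gr(2,n)=\bC^{n\times2}/\!\!/U(2)$. The vector $a_i$ is the moment map of the
$SU(2)$-action which rotates the part of the polygon cut off by $a_i$. So our
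function Poisson commutes with the lengths of all common edges, and its flow
on $Z$ covers the given flow on $\mathcal M$. This flow moves $L_\Gamma(u)$
onto $L_{\Gamma'}(T(u))$.
\end{proof}

\section{Displacement energy}\label{sc:energy}

Write $e(L)$ for the displacement energy of $L$. For $u\in\Int\Delta$ put
$a(u)=\min_cu_c$, and call the facets attaining this minimum \emph{nearest}.
If $u=(1-t)o+t\bar u$, then $a(u)=(1-t)/n$, and the nearest facets are those
containing $\bar u$.

\begin{lem}[Probes \cite{McD,ABM,Br}]\label{lm:probe}
Let $p\in\Delta$ lie on only one facet $c$, and let $v\in M_0$ satisfy
$v_c=1$. Suppose that $p+\tau v\in\Int\Delta$ for $0<\tau<\ell$.
\begin{enumerate}
\item If $0<2\tau<\ell$, then $e(L(p+\tau v))\le\tau$.
\item If $p+\ell v$ lies on exactly one facet $c'$ and $v_{c'}=-1$, then
$L(p+\tau v)$ is Hamiltonian isotopic to $L(p+(\ell-\tau)v)$.
\end{enumerate}
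\end{lem}

\begin{proof}
The subtorus annihilating $v$ acts freely over the segment. The reduced space
is a disk of area $\ell$ in (1) and a sphere of area $\ell$ in (2). The fiber
$L(p+\tau v)$ is the inverse image of a circle enclosing area $\tau$. Both
assertions hold for circles, and a compactly supported Hamiltonian on the
reduced space lifts to one on $X$ with the same oscillation.
\end{proof}

The lower bound in the next proposition uses a form of Fukaya's trick; compare
the concavity theorem in \cite{STV}.

\begin{prop}\label{pr:energy}
If $u$ has only one nearest facet, then $e(L(u))=a(u)$.
\end{prop}

\begin{proof}
Put $a=a(u)$ and let $c$ be the nearest facet. Choose vertices with
$\gamma_c=1$ and $\gamma'_c=0$, and put $v=\gamma-\gamma'$. All facets have
values in $\{0,\pm1\}$ on $v$. So $p=u-av$ lies only on $c$, and Lemma
\ref{lm:probe} applies with some $\ell>2a$. Hence $e(L(u))\le a$.

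For the reverse inequality, choose an interior point $u'$ between $u$ and
$\bar u$. Write $u=\lambda o+(1-\lambda)u'$ and $w=u'-o$. Then $\lambda\to na$
as $u'\to\bar u$. Take action-angle coordinates over $\Int\Delta$, and make a
real linear change so that $\omega=\sum dy_i\wedge d\theta_i$ and
$w=\partial/\partial y_1$.

The segment from $o=u-(1-\lambda)w$ to $u'=u+\lambda w$ lies in $\Int\Delta$.
Hence there is a smooth function $f$ with compact support in $\Int\Delta$ such
that
\[
 f(u)=1,\qquad -1/\lambda<\partial_1f<1/(1-\lambda).
\]
For $\tau\in\{\lambda,\lambda-1\}$ consider the closed form
$\omega_\tau=\omega+\tau\,df\wedge d\theta_1$ on $X$. It vanishes on $L(u)$,
and Stokes' theorem gives $\omega_\tau(\beta)=\beta(u+\tau w)$.

Let $J$ be an $\omega$-compatible almost complex structure on $X$ which
satisfies $J\partial_{y_1}=\kappa\,\partial_{\theta_1}$ and
$J\partial_{y_i}=\partial_{\theta_i}$ $(i\ge2)$ over the support of $f$. There,
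for $\xi=\sum(p_i\partial_{y_i}+q_i\partial_{\theta_i})$, one has
\[
 \omega_\tau(\xi,J\xi)
 =(1+\tau\partial_1f)\Bigl(\kappa p_1^2+\frac{q_1^2}{\kappa}\Bigr)
 +\sum_{i\ge2}\bigl(p_i^2+q_i^2
   +\tau\,\partial_if\,(\kappa p_1p_i+q_1q_i)\bigr).
\]
Since $1+\tau\partial_1f>0$, this is positive definite for small $\kappa>0$.
Then both forms $\omega_\tau$ tame $J$.

The class $\beta$ of a non-constant $J$-holomorphic disk with boundary on
$L(u)$ therefore satisfies $\beta(o)>0$ and $\beta(u')>0$. Since
$\beta(o)\in\frac1n\bZ$, we get $\beta(u)>\lambda/n$. Non-constant spheres
have area at least one. By Chekanov's theorem \cite{Ch98}, the displacement
energy is at least the smallest area of a non-constant $J$-holomorphic disk or
sphere. Thus $e(L(u))\ge\lambda/n$, and we let $\lambda\to na$.
\end{proof}

We now apply Chekanov's versal deformations \cite{Ch96}. Primes refer to a
second system on $X$ satisfying (P1)--(P5).

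\begin{prop}\label{pr:invariant}
Suppose that a symplectomorphism of $X$ maps $L(u)$ to $L'(u')$. Then
$a(u)=a(u')$, and there is an isomorphism $g:M\to M'$ such that $h'\circ g=h$,
$g(\rho)=\rho'$ and $g(u)=u'$, and such that $c'\mapsto c'\circ g$ is a
bijection between the nearest facets.
\end{prop}

\begin{proof}
By \eqref{eq:H2}, the symplectomorphism $\phi$ induces an isomorphism $g$. It
preserves the class of a line, the Maslov index and the area, which gives the
three equalities. For small $\xi\in(M_0)_\bR=H^1(L(u);\bR)$, the torus
$\phi(L(u+\xi))$ is the graph of a closed one-form of class $g\xi$ over
$L'(u')$. It is thus Hamiltonian isotopic to $L'(u'+g\xi)$. Proposition
\ref{pr:energy} gives
\[
 a(u)+\min_{c\text{ nearest}}c(\xi)
 =a(u')+\min_{c'\text{ nearest}}c'(g\xi)
\]
for generic small $\xi$, and hence for all $\xi$. In particular $a(u)=a(u')$.
Each nearest facet is the unique minimizer on an open set of $\xi$, namely
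near the direction from $o$ to an interior point of that facet. So the nearest
facets correspond on $M_0$. They also agree at $u$, and hence on $M$.
\end{proof}

\section{Symmetric probes}\label{sc:probe}

Fix $t\in(0,1)$, and put $a=(1-t)/n$ and $\varepsilon=t/(nN)$. A \emph{state}
is a point $x\in C$ with $h(x)=t$ on which exactly one facet $c$ vanishes. It
corresponds to $u=a\rho+x$, so that $x=t\bar u$. We write $x\sim x'$ if the
corresponding tori are Hamiltonian isotopic.

The \emph{type} of $x$ is the isomorphism class of the triple
$(M\cap\ker c,\,h,\,x)$. By Proposition \ref{pr:invariant}, equivalent states
have the same type. They therefore have the same group
$G_x=\{\beta(x)\mid\beta\in M^*\}$. The point $u$ is admissible if and only if
$G_x$ meets $(0,\varepsilon]$, and we then call $x$ admissible. The goal of
this section is the following.

\begin{prop}\label{pr:flexible}
Admissible states of the same type are equivalent.
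\end{prop}

\begin{lem}\label{lm:move}
Let $x$ and $x'=x+\sigma v$ be states on different facets, where $\sigma>0$,
$v\in M_0$ and $|v_c|\le1$ for all $c$. Then $x\sim x'$.
\end{lem}

\begin{proof}
Let $x$ lie on $c$ and $x'$ on $c'$. Then $v_c=1$ and $v_{c'}=-1$. A facet $b$
has value $x_b+a(1-v_b)$ at $a\rho+x-av$, so this point lies only on $c$.
Similarly $a\rho+x'+av$ lies only on $c'$. Apply Lemma \ref{lm:probe}(2) to
the segment between these two points.
\end{proof}

We write $(s,y)$ for a state $s\gamma_++y$ with $y\in E_\bR$. Thus $s>0$, and
all inner facets are positive on $y$. Lemma \ref{lm:move} gives
$(s,y)\sim s\gamma_-+y$. If a state $x$ lies on an inner facet $c$, choose an
inner vertex with $\gamma_c=1$; then $x\sim x+x_{c_-}(\gamma-\gamma_-)$. So
every state is equivalent to one of the form $(s,y)$.

\begin{lem}\label{lm:ops}
Let $(s,y)$ be a state, $\gamma,\gamma'$ inner vertices, and $c$ an inner
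facet. Put $\sigma=y_c$.
\begin{itemize}
\item[(A)] If $(s,y+s(\gamma-\gamma'))$ is a state, then it is equivalent to
$(s,y)$.
\item[(B)] Suppose that $\gamma'_c=1$, $\gamma_c=0$ and $\sigma<s$, and that
all inner facets other than $c$ are positive on $y+\sigma(\gamma-\gamma')$.
Then $(s,y)\sim(s-\sigma,\,y+\sigma\gamma)$.
\item[(C)] Suppose that $\gamma'_c=1$, and that all inner facets other than
$c$ are positive on $y-\sigma\gamma'$. Then
$(s,y)\sim(\sigma,\,y+(s-\sigma)\gamma')$.
\end{itemize}
\end{lem}

\begin{proof}
By (P1) and (P3), every direction used below satisfies the hypothesis of Lemma
\ref{lm:move}. Put $v=\gamma_--\gamma_++\gamma-\gamma'$. For (A), add $sv$ and
then exchange $\gamma_-$ for $\gamma_+$. For (B), add $\sigma v$, which gives
a state on $c$, and then add $\sigma(\gamma'-\gamma_-)$. For (C), add
$\sigma(\gamma_--\gamma')$, which gives a state on $c$. Then add
$s(\gamma'-\gamma_+)$ and exchange $\gamma_-$ for $\gamma_+$.
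\end{proof}

Call $(s,y)$ \emph{reduced} if $y_c\ge s$ for all inner facets $c$. With
$\rho_E=\rho-\gamma_+-\gamma_-$, this means that $y-s\rho_E\in C_E$. The next
lemma is a Euclidean algorithm.

\begin{lem}\label{lm:descent}
Every admissible state is equivalent to a reduced state $(s,y)$ with
$s\le\varepsilon$.
\end{lem}

\begin{proof}
Suppose that $(s,y)$ is not reduced, and let $\mu<s$ be the least value of an
inner facet on $y$. Apply (P4) to the set of inner facets with value $\mu$.
The resulting $\gamma,\gamma',c$ satisfy the hypotheses of (B), so
$(s,y)\sim(s-\mu,y+\mu\gamma)$. Since $\gamma_c=0$, the least value is still
$\mu$. Repeating this, we reach a reduced state whose first entry is at most
$\min(\mu,s-\mu)\le s/2$.

Now suppose that $(s,y)$ is reduced and $s>\varepsilon$. Admissibility implies
$y\notin sE$. By Lemma \ref{lm:lattice}(3), some inner facet $c$ has
$y_c\notin s\bZ$, and then $y_c>s$. The smallest face of $C_E$ containing
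$y-s\rho_E$ has a vertex $\gamma'$ with $\gamma'_c=1$. Every facet which is
positive on $\gamma'$ exceeds $s$ on $y$. Choose an inner vertex with
$\gamma_c=0$. Then (A) applies and lowers $y_c$ by $s$. We can repeat this as
long as the state is reduced, so we reach a state $(s,y')$ which is not
reduced.

Alternating the two steps at least halves $s$ each time, which proves the
lemma.
\end{proof}

For $0<s\le\varepsilon$, an \emph{$s$-coset} is a coset $Y$ of $sE_0$
contained in $\{y\in E_\bR\mid h(y)=t-s\}$.

\begin{lem}\label{lm:coset}
Let $Y$ be an $s$-coset and $c$ an inner facet.
\begin{enumerate}
\item There is $y\in Y$ with $0<y_c\le s$ on which all other inner facets
exceed $3s$.
\item The reduced states $(s,y)$ with $y\in Y$ lie in a single equivalence
class $[s,Y]$. This class contains every state $(s,y)$ with $y\in Y$ on which
all inner facets other than $c$ exceed $2s$.
\end{enumerate}
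\end{lem}

\begin{proof}
(1) Choose linearly independent inner vertices $\gamma^1,\dots,\gamma^{N-2}$
on the facet $c$, and an inner vertex $\gamma'$ with $\gamma'_c=1$. Modulo
$sE$, the points of $Y$ are congruent to a linear combination $r$ of these
$N-1$ vertices with coefficients in $(0,s]$. Put
\[
 y=r+3s(\gamma^1+\dots+\gamma^{N-2})+Ks\gamma^1,
\]
where the integer $K$ is determined by $h(y)=t-s$. Then
$K\ge nN-1-(N-1)-3(N-2)\ge0$, and $y$ has the required properties.

(2) Let $(s,y)$ be reduced. By Carath\'eodory's theorem, $y-s\rho_E$ is a
non-negative combination of $N-1$ inner vertices. Hence
\begin{equation}\label{eq:free}
 y=s\rho_E+r+sP,
\end{equation}
where $r$ is a combination of these vertices with coefficients in $[0,s)$, and
$P$ is a sum of $K$ inner vertices. Since $h(\rho_E)=n-2$, we have
\[
 K>nN-(n-1)-(N-1)>(N-1)(n-2).
\]
By (A) we may replace the summands of $P$ one at a time by arbitrary inner
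vertices. So by Lemma \ref{lm:lattice}(1), we may replace $P$ by any lattice
point of $C_E$ with the same value of $h$. In particular we may assume that
$P-(N-1)\rho_E\in C_E$.

Let $\tilde y=s\rho_E+\tilde r+s\tilde P\in Y$ give another reduced state. All
facets are less than $(N-1)s$ on $\tilde r$. Therefore $P+(r-\tilde r)/s$ is a
lattice point of $C_E$, with the same value of $h$ as $\tilde P$. Replacing
$\tilde P$ by it gives $(s,\tilde y)\sim(s,y)$.

Finally, a state as in the last assertion becomes reduced after one
application of (A) which raises $y_c$ by $s$. Together with (1), this also
shows that reduced states exist.
\end{proof}

\begin{lem}\label{lm:group}
If $g$ is an automorphism of $E$ preserving $h$, then $[s,gY]=[s,Y]$ for every
$s$-coset $Y$.
\end{lem}

\begin{proof}
The automorphisms with this property form a group $\mathcal G$. For $f\in E^*$
and $\eta\in E_0$ with $f(\eta)=0$, put $\tau_{f,\eta}(y)=y+f(y)\eta$.

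Fix an inner facet $c$, inner vertices $\gamma,\tilde\gamma$ on it, and an
inner vertex $\gamma'$ with $\gamma'_c=1$. We claim that $\mathcal G$ contains
both $\tau_{c,\gamma-\tilde\gamma}$ and the reflection
$R(y)=y-2y_c(\gamma'-\gamma)$. Take $y\in Y$ as in Lemma \ref{lm:coset}(1),
and put $b=y_c$. If $b=s$, then both maps preserve $Y$. So let $b<s$. Two
applications of (B) give
\[
 (s,y)\sim(s-b,\,y+b\gamma)\sim(s,\,y+b(\gamma-\tilde\gamma)).
\]
Applying (B), (A) and (C) in turn gives
\begin{align*}
 (s,y)&\sim(s-b,\,y+b\gamma)
 \sim\bigl(s-b,\,y+b\gamma+(s-b)(\gamma'-\gamma)\bigr)\\
 &\sim\bigl(s,\,y+(s-2b)(\gamma'-\gamma)\bigr).
\end{align*}
In all these states the inner facets other than $c$ exceed $2s$, so the
hypotheses of Lemma \ref{lm:ops} hold. The two final points lie in
$\tau_{c,\gamma-\tilde\gamma}Y$ and $RY$, and the claim follows from Lemma
\ref{lm:coset}(2).

By Lemma \ref{lm:lattice}(1), the differences $\gamma-\tilde\gamma$ generate
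$E_0\cap\ker c$. Hence $\tau_{c,\eta}\in\mathcal G$ for all
$\eta\in E_0\cap\ker c$. Take $\gamma^0$ and $c_1,\dots,c_{N-2}$ as in Lemma
\ref{lm:lattice}(2). The maps $\tau_{c_i,\eta}$ include all elementary
matrices, so $\mathcal G$ contains the group $SL(E_0)$, acting on $E$ with
$\gamma^0$ fixed.

An inner facet $c$ with $\gamma^0_c=1$ has the form $h+f$ with
$f(\gamma^0)=0$. Since $\rank E_0=N-2\ge2$, there is a primitive
$\eta\in E_0$ with $f(\eta)=0$. Then $\tau_{f,\eta}\in SL(E_0)$, and so
$\mathcal G$ contains $\tau_{h,\eta}=\tau_{c,\eta}\tau_{f,\eta}^{-1}$. This map
translates the affine lattice $\{h=1\}$ by $\eta$, and its conjugates under
$SL(E_0)$ generate all translations. Since $\det R=-1$, the group $\mathcal G$
contains every integral affine automorphism of $\{h=1\}$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{pr:flexible}$]
By Lemma \ref{lm:descent}, it suffices to compare two reduced states $x$ and
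$\tilde x$ of the same type whose first entries are at most $\varepsilon$.
Regard them as homomorphisms from $A=M^*/\bZ c_-$ to $\bR$. Then
$\tilde x=x\circ\phi$ for an automorphism $\phi$ of $A$ fixing $h$.

Call $\alpha\in A$ \emph{small} if $(h,\alpha)$ is part of a basis and
$0<x(\alpha)\le\varepsilon$. Given a small $\alpha$, choose an automorphism
$\psi$ of $A$ with $\psi(h)=h$ and $\psi(c_+)=\alpha$. Write
\[
 x\circ\psi=s\gamma_++y_\psi,\qquad s=x(\alpha),\quad y_\psi\in E_\bR .
\]
The other choices of $\psi$ replace $y_\psi$ by $gy_\psi+s\eta$, where $g$ is
any automorphism of $E$ preserving $h$ and $\eta$ is any element of $E_0$. By
Lemma \ref{lm:group}, the class $[\alpha]=[s,y_\psi+sE_0]$ depends only on
$\alpha$. We have $x\in[c_+]$ and $\tilde x\in[\phi(c_+)]$. It remains to show
that $[\alpha]=[\alpha']$ for all small $\alpha,\alpha'$.

Suppose first that $(h,\alpha,\alpha')$ is part of a basis. We may assume that
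$s'=x(\alpha')\le s$. For the facet $c=c_1$ of Lemma \ref{lm:lattice}(2), the
triple $(h,c_+,c)$ is part of a basis of $A$. So we can choose $\psi$ with
$\psi(c)=\alpha'$. Take $y=y_\psi+s\eta$ as in Lemma \ref{lm:coset}(1). Both
$y_c$ and $s'$ lie in $(0,s]$, so $\eta_c=0$. After changing $\psi$ we may
therefore assume that $y=y_\psi$, still with $\psi(c)=\alpha'$.

Choose an inner vertex with $\gamma'_c=1$. By (C), the state $(s,y)$ is
equivalent to the reduced state $(s',y+(s-s')\gamma')$. The latter is the
image of $(s,y)$ under the lattice reflection
\[
 z\longmapsto z+(z_{c_+}-z_c)(\gamma'-\gamma_+),
\]
which preserves $h$ and exchanges $c_+$ and $c$. It thus lies in $[\alpha']$,
and $[\alpha]=[\alpha']$.

In general, the images of $\alpha$ and $\alpha'$ in $A/\bZ h$ lie in a
primitive sublattice of rank two. Since $A/\bZ h$ has rank $N-1\ge3$, there is
$\alpha''\in A$ whose image extends a basis of this sublattice to part of a
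basis. Adding a multiple of $\alpha$ makes $\alpha''$ small. Both
$(h,\alpha,\alpha'')$ and $(h,\alpha',\alpha'')$ are parts of bases, so
$[\alpha]=[\alpha'']=[\alpha']$.
\end{proof}

\section{Classification of admissible fibers}\label{sc:class}

\begin{proof}[Proof of Theorems $\ref{th:main}$ and $\ref{th:GC}$]
Condition (3) says that $t=t'$ and that the states $t\bar u$ and $t\bar u'$
have the same type. Clearly (1) implies (2), and (2) implies (3) by
Proposition \ref{pr:invariant}. For two fibers of one system, (3) implies (1)
by Proposition \ref{pr:flexible}. This proves Theorem \ref{th:GC}, and Theorem
\ref{th:main} for $\Gamma=\Gamma'$.

It now suffices to show that an admissible fiber of $\Psi_\Gamma$ is
Hamiltonian isotopic to some fiber of $\Psi_{\Gamma'}$ when the two
triangulations differ by a Whitehead move. Indeed, Proposition
\ref{pr:invariant} shows that this fiber is again admissible, with the same
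$t$ and the same type, and any two triangulations are connected by Whitehead
moves. For $n=4$ the two systems are exchanged by a permutation matrix, which
lies in the connected group $U(4)$.

Let $n\ge5$. One of the two triangles adjacent to $d$ is not a chosen ear, say
the one with sides $a_1,a_2$. A path $\gamma$ crossing $a_1$ and $a_2$ is then
inner, and so is a path $\gamma'$ crossing $a_1$ and $a_4$. The linear
functions
\[
 f_1=u_1+u_2-u_3-u_4,\qquad f_2=u_1+u_4-u_2-u_3
\]
take the values $(1,0)$ on $\gamma$ and $(0,1)$ on $\gamma'$, and vanish on
$\rho$. By Lemma \ref{lm:descent} we may assume that our state is reduced with
$s\le\varepsilon$. In \eqref{eq:free} we may replace two summands of $P$ by
$j\gamma+(2-j)\gamma'$ for any $j\in\{0,1,2\}$. Each of $f_1,f_2$ vanishes on
the resulting state for at most one $j$. For a remaining $j$, Theorem
\ref{th:flip} applies.
\end{proof}

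\begin{proof}[Proof of Corollary $\ref{cr:main}$]
(1) Let $c$ be the facet containing $\bar u$. Evaluation at $\bar u$ is a
surjection $M^*/\bZ c\to G(u)$ which sends the primitive element $h$ to $1$.
Condition (3) asks for an isomorphism of these data. If the kernel $K$ is
zero, they are determined by $G(u)$. If $\rank K\ge2$, write
$M^*/\bZ c=G(u)\oplus K$ and $h=(1,\kappa)$. Let $D$ be the largest integer
dividing $1$ in $G(u)$. Then $\kappa$ is primitive modulo $D$. Automorphisms
over $G(u)$ change $\kappa$ by arbitrary elements of $DK$ and of $GL(K)$, and
$GL(K)$ acts transitively on the primitive vectors modulo $D$. So the data are
again determined by $G(u)$.

(2) The orbit of an irrational point of $\bR^{N-1}$ under
$GL_{N-1}(\bZ)\ltimes\bZ^{N-1}$ is dense, as is well known. The hyperplane of
each facet of $\Delta_{\Gamma'}$ is integral affine isomorphic to $H(u)$, so
Theorem \ref{th:main} applies.

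(3) By \eqref{eq:T}, each linear piece of $T$ is a lattice isomorphism
preserving $h$ and $\rho$, and $T$ commutes with translation by multiples of
$\rho$. Since $T$ maps the cone over $\Delta_\Gamma$ onto the cone over
$\Delta_{\Gamma'}$, it preserves the function $a$. Choose a linear piece $g$
which agrees with $T$ on an open set having $u$ in its closure. Then
$g(u)=T(u)$, and $a\circ g=a$ on this set, so $g$ matches the nearest facets
of $u$ and $T(u)$. This gives condition (3).
\end{proof}

\section{Potential functions and inadmissible fibers}\label{sc:potential}

For a diagonal $d$, the two corners adjacent to $d$ in either triangle add up
to $2u(d)$. This gives a linear relation
\begin{equation}\label{eq:square}
 b_1+b_2=b_3+b_4
\end{equation}
among four facets, which we denote by $R_d$.

\begin{proof}[Proof of Theorem $\ref{th:sharp}(1)$]
An isomorphism of dual trees is induced by a permutation of the sides, and
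hence by an element of $U(n)$. This element maps $L_\Gamma(o)$ to
$L_{\Gamma'}(o)$.

Conversely, all facets are nearest to $o$. By Proposition \ref{pr:invariant},
it suffices to recover the tree from the set $\mathcal C\subset M^*$. Consider
a combination $\sum t_dR_d$. A triangle with exactly one side having
$t_d\ne0$ contributes two non-zero terms, and a triangle with several such
sides contributes at least one. So a combination involving two or more
diagonals has at least five terms. In particular the $R_d$ are independent.
The space of relations has dimension $3(n-2)-(2n-3)=n-3$, so they form a
basis, and up to scale they are the only relations with four terms.

Two of these relations share a facet if and only if their diagonals lie in one
triangle. Thus $\mathcal C$ determines the line graph of the dual tree with
its leaves removed. By Whitney's theorem \cite{Wh} it determines that tree,
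and hence the dual tree itself.
\end{proof}

By \cite[Theorem 8.1]{NU14}, every $\mathfrak b\in H^1(L_\Gamma(u);\Lambda_0)$
is a weak bounding cochain, and
\[
 \po_\Gamma(\mathfrak b)
 =\sum_{c\in\mathcal C}e^{\langle\partial c,\mathfrak b\rangle}
   \mathsf T^{u_c}.
\]
Here $\Lambda_0$ is the Novikov ring over $\bC$ in the variable $\mathsf T$.
We use the following estimate of Fukaya, Oh, Ohta and Ono:
\begin{equation}\label{eq:threshold}
 d\po_\Gamma(\mathfrak b)\equiv0\pmod{\mathsf T^\lambda}
 \quad\Longrightarrow\quad e(L_\Gamma(u))\ge\lambda .
\end{equation}
Its proof for toric fibers \cite[Theorem 5.11]{FOOO10} applies here. The Floer
differential sends a class of degree one to the corresponding derivative of
$\po_\Gamma$ times the unit. It is a derivation, and classes of degree one
generate the cohomology of a torus, so it vanishes modulo $\mathsf T^\lambda$.
The Floer cohomology therefore has a free summand or a summand
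$\Lambda_0/\mathsf T^{\lambda'}\Lambda_0$ with $\lambda'\ge\lambda$. This
implies $e\ge\lambda$ by \cite[Theorem J]{FOOO09}, in the corrected form given
in \cite{FOOO13}.

\begin{proof}[Proof of Theorem $\ref{th:sharp}(2)$]
Let $d$ be the diagonal of the ear containing $c_-$, and let
$S=\{b_1,\dots,b_4\}$ be the facets in \eqref{eq:square}. Let $p,p'$ be the
two corners other than $c_+$ in the ear containing $c_+$. Since $n\ge5$, they
are not in $S$.

Let $y$ be a combination, with positive coefficients, of all paths avoiding
the ear of $c_-$. The facets vanishing on $y$ are $c_-$ and those in $S$. If
the coefficients are equal, then $y_p=y_{p'}$. So we can choose $y$ and $b>0$
such that $\delta=y_p-y_{p'}$ is positive and all facets which do not vanish
on $y$ exceed $b+2\delta$. Put $x=b\gamma_-+y$, scale so that $t=h(x)<1$, and
put $a=(1-t)/n$. The lattice automorphism
\[
 g(z)=z+(z_p-z_{p'})(\gamma_--\gamma_+)
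\]
fixes $\rho$ and preserves $h$ and each facet in $S$. It sends $u=a\rho+x$ to
$u'=u+\delta(\gamma_--\gamma_+)$. The set of nearest facets is $S$ for both
points. The next smallest value is attained only by $c_-$, and equals $a+b$ at
$u$ and $a+b+\delta$ at $u'$.

Lemma \ref{lm:probe}(1), applied to the facet $c_-$ and the direction
$\gamma_--\gamma_+$, gives $e(L_\Gamma(u))\le a+b$ and
$e(L_\Gamma(u'))\le a+b+\delta$. The classes $\partial b_1$, $\partial b_2$,
$\partial b_3$ are linearly independent. So there is $\mathfrak b$ for which
$e^{\langle\partial b_i,\mathfrak b\rangle}$ equals $1,1,-1,-1$ for
$i=1,2,3,4$. By \eqref{eq:square}, the four leading terms of
$d\po_\Gamma(\mathfrak b)$ cancel. Now \eqref{eq:threshold} shows that both
upper bounds are equalities, so the displacement energies differ.
\end{proof}

\end{document}
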